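\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Dfi}{Definition}[section]
\newtheorem{Rm}{Remark}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Minmax Hierarchy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

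\noindent{\bf Abstract:} {\it We give a short proof of Rivi\`ere's theorem on minmax hierarchies, both for Palais--Smale functionals and for the area of surfaces in arbitrary codimension. The widths increase strictly, and each is realized by a critical point whose index is at most the number of parameters. The first assertion comes from one cup product. The second comes from one elementary deformation lemma, which in the case of the area is applied to diffeomorphisms of the ambient manifold. No Hilbert structure, Fredholm property, perturbation to a Morse function or semicontinuity theorem for the index is used. In particular, the index bound in the Palais--Smale case holds on Banach manifolds.}

\medskip

\noindent{\bf Math. Class. 49Q05, 53A10, 58E05, 58E12}

\section{Introduction}

Consider the Dirichlet energy of functions with unit $L^2$ norm on a closed manifold. Its critical points at the level of an eigenvalue $\lambda$ form a sphere $S^{n-1}$. Choose through each point of this sphere, continuously, an optimal sweep-out for the minmax problem defining $\lambda$. Any extension of this family of sweep-outs to the ball $B^n$, with low energy on the remaining part of the boundary, has to climb strictly above $\lambda$. The reason is topological and has nothing to do with linearity.

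In \cite{R1} Rivi\`ere turned this observation into a general scheme, the {\it minmax hierarchy}. A cohomology class of the set of solutions to one minmax problem produces a new problem with more parameters. His theorem says that the new width is strictly larger, and that it is realized by a critical point of index at most the number of parameters. It is given first for Palais--Smale functionals \cite[Theorem II.1]{R1} and then, as the main result, for the area \cite[Theorem IV.1]{R1}. The purpose of this note is to prove both versions in a few pages. They carry the same numbers below.

\medskip

In \cite{R1}, and again in \cite[Section V]{R4}, the strict inequality is obtained by surgery. A sweep-out is cut along the boundary of a neighborhood of the critical set, a cycle is found there through Poincar\'e duality diagrams, and this cycle is represented by a manifold using Thom's theorem \cite{Th} and glued in.

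The index bound for the area is the longer part. One builds a Hilbert manifold of unparametrized immersions and proves that the Hessian of the relaxed area is Fredholm. One then appeals to the index estimates of \cite{LS,Gh}, and passes to the limit along a bubble tree \cite{R1,R3}. These index estimates must also be made compatible with Struwe's entropy condition, which was done by Michelat \cite{Mi} through Marino--Prodi perturbations.

We replace these arguments by two lemmas.
\begin{itemize}
\item Lemma~\ref{lm-bord} gives the strict inequality. It keeps the idea of \cite{R1}, which is to move a sweep-out off the critical set by bordism theory. Instead of cutting and gluing, we note that all the obstructions are cup products evaluated on the boundary of the parameter manifold, and hence vanish. This is in the spirit of Lusternik and Schnirelmann.
\item Lemma~\ref{lm-push} gives the index bound. If a function is concave in $N+1$ directions, an $N$-parameter family can be pushed continuously along one of them and loses a definite amount of energy. Short pushes do not interfere with one another, so finitely many of them clear a compact set of unstable points. For the area, the gain does not depend on the viscosity parameter. We can therefore bound the index of the limit directly, without looking at the index of the approximating critical points.
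\end{itemize}
The dimension count in the second lemma is classical \cite{LS}, and second order deformations without a Fredholm assumption appear in the Hilbert setting in Fang--Ghoussoub \cite{FG}. Testing instability by ambient diffeomorphisms is the idea of Marques--Neves \cite{MN} in Almgren--Pitts theory. It was developed by Y.~Li \cite{Li} and by Gaudet--Talipov \cite{GT}, using gradient flows and an induction over cells. That ambient variations control the relaxing term by itself is observed in \cite{R1} and used systematically by Pigati \cite{Pi}.

\medskip

The results we quote are among those on which \cite{R1} also rests: unoriented bordism theory, the Li--Yau inequality, and the compactness and regularity theorems of the viscosity method \cite{R2,PR1}. None of them concerns hierarchies or indices.

A few points in the statements of \cite{R1} have to be made explicit or corrected, and they are listed in remarks~\ref{rm-conv}, \ref{rm-ex} and \ref{rm-area}. In particular the first class of sweep-outs must be stable under bordism. The proof in \cite{R1} uses this tacitly, and the theorem is false for an arbitrary first class. We do not revisit the explicit sweep-outs of $S^3$ in \cite{R1}. Nor do we reprove the later index bound for non-embedded parametrized surfaces \cite{R3,Mi,PR2}, which is not part of the hierarchy theorem.

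\section{Minmax Hierarchies in Banach Manifolds.}

Homology and cohomology have coefficients in $\Z_2$. Parameter manifolds are smooth and compact. They may have a boundary, and need not be connected or orientable.

\subsection{The scheme and the theorem in the Palais--Smale case.}

Let $\M$ be a $C^2$ Banach manifold with a Finsler structure, complete for the associated Palais distance $d$, and let $E:\M\to\R$ be continuous. An {\it $N$-sweep-out} is a pair $(Y,\Phi)$, where $Y$ is an $N$-manifold and $\Phi:Y\to\M$ is continuous. The {\it width} of a class $\Sw$ of $N$-sweep-outs is
\[
W:=\inf_{(Y,\Phi)\in\Sw}\ \max_{Y}\,E\circ\Phi .
\]
A {\it bordism from $Z$ to $V$ relative to the boundary} is a manifold $P$ with $\p P=Z\cup V$ and $Z\cap V=\p Z=\p V$.

\begin{Dfi}
A class $\Sw$ of finite width $W$ is {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] If $(Z,\Phi)\in\Sw$ and $\Phi$ extends continuously to a bordism from $Z$ to $V$ relative to the boundary, then $(V,\Phi|_V)\in\Sw$.
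\item[(A2)] There is $b<W$ such that $E\circ\Phi\le b$ on $\p Y$ for all $(Y,\Phi)\in\Sw$.\hfill$\Box$
\end{itemize}
\end{Dfi}
A homotopy fixing the boundary is a special case of (A1).

Let $\Sw_k$ be a class of $N_k$-sweep-outs of finite width $W_k$ which satisfies (A1). To pass to the next level we fix an open set ${\mathcal O}_k\subset\M$, an integer $n_{k+1}\ge1$ and a class $u_k\in H^{n_{k+1}-1}({\mathcal O}_k)$. We also fix a closed set ${\mathcal D}_k\subset{\mathcal O}_k$ of $\M$ and $\delta_k>0$ such that
\be\label{meet}
(Z,\Phi)\in\Sw_k\quad\text{and}\quad\max_Z E\circ\Phi<W_k+\delta_k\quad\Longrightarrow\quad\Phi(Z)\cap{\mathcal D}_k\ne\emptyset .
\ee
The choice made in \cite{R1} is the following. The set ${\mathcal C}_k$ of critical points at level $W_k$ is assumed to be a compact submanifold. Its $\ep_k$-neighborhood ${\mathcal O}_k$ has a retraction $\pi_k$ onto ${\mathcal C}_k$, and $u_k=\pi_k^*\omega_k$ for a non-zero class $\omega_k\in H^{n_{k+1}-1}({\mathcal C}_k)$. For ${\mathcal D}_k$ we take the closed $\ep_k/2$-neighborhood of ${\mathcal C}_k$. If $\Sw_k$ is admissible and $E$ is Palais--Smale, then (\ref{meet}) holds for small $\delta_k$. Indeed, by proposition~\ref{pr-palais}, every minimizing sequence of sweep-outs accumulates at a point of ${\mathcal C}_k$.

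\begin{Dfi}\label{df-succ}
Let $N_{k+1}:=N_k+n_{k+1}$. A non-empty class $\Sw_{k+1}$ of $N_{k+1}$-sweep-outs is a {\it successor} of $\Sw_k$ if membership depends only on $\p Y$ and $\Phi|_{\p Y}$, and every member $(Y,\Phi)$ satisfies:
\begin{itemize}
\item[i)] $\p Y=\p(B^{n_{k+1}}\times Z)$ for some $N_k$-manifold $Z$;
\item[ii)] $(Z,\Phi(\xi,\cdot))\in\Sw_k$ for all $\xi\in\p B^{n_{k+1}}$;
\item[iii)] $E\circ\Phi\le W_k+\delta_k/2$ on $\p Y$;
\item[iv)] for some $\xi\in\p B^{n_{k+1}}$, the open set $\Omega:=\p Y\cap\Phi^{-1}({\mathcal O}_k)$ of $\p Y$ misses $\{\xi\}\times\p Z$, and $\Omega\cap(\{\xi\}\times Z)$ is Poincar\'e dual to $\Phi^*u_k$ in $\Omega$. That is,
\[
\big\langle\alpha,[\Omega\cap(\{\xi\}\times Z)]\big\rangle=\big\langle\alpha\smile\Phi^*u_k,[\Omega]\big\rangle\qquad\forall\,\alpha\in H^{N_k}_c(\Omega).
\]
\end{itemize}
A {\it minmax hierarchy} is a sequence $\Sw_1,\Sw_2,\dots$ in which each class is a successor of the previous one.\hfill$\Box$
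\end{Dfi}

The {\it Morse index} $\Ind(x)$ of a critical point $x$ is the supremum of the dimensions of the subspaces on which $D^2E(x)$ is negative definite.

\begin{Th}\label{th-PS}
Let $E$ be $C^2$ and satisfy the Palais--Smale condition. Let $\Sw_1,\dots,\Sw_k$ be a minmax hierarchy with $\Sw_1$ admissible. Then all the classes are admissible and
\[
W_l+\delta_l\le W_{l+1}\qquad(l<k).
\]
The class $\Sw_{l+1}$ is preserved by every homeomorphism of $\M$ which is the identity on $\{E\le W_{l+1}-\delta_l/2\}$. For each $l\le k$ there is $x_l\in\M$ with
\[
E(x_l)=W_l,\qquad DE(x_l)=0,\qquad\Ind(x_l)\le N_l .
\]
\hfill$\Box$
\end{Th}

\begin{Rm}\label{rm-conv}
We compare these definitions with those of \cite{R1}.
\begin{itemize}
\item[a)] Further conditions on $\Phi|_{\p Y}$ may be added freely. One of them in \cite{R1} is an energy bound on $B^{n_{k+1}}\times\p Z$. It serves there to keep $\p Z$ out of $\Omega$, which is needed for the duality in iv) to make sense.
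\item[b)] The sweep-outs of \cite{R1} are Lipschitz. This changes neither the widths nor (\ref{meet}), because a continuous map which is Lipschitz on $\p Y$ is a uniform limit of Lipschitz maps with the same boundary values.
\item[c)] We attach the auxiliary constant $\delta_k$ to the radius $\ep_k/2$, as \cite{R1} does for the area. Any radius smaller than $\ep_k$ would do.
\item[d)] In \cite{R1} the invariance under homeomorphisms is printed with the previous width in place of the new one. The boundary values must stay fixed, and the proof there does cut off above them, as in our statement.\hfill$\Box$
\end{itemize}
\end{Rm}

\begin{Rm}\label{rm-ex}
Invariance of $\Sw_1$ under homeomorphisms and homotopies cannot replace (A1). Take $E=3-\cos\theta_1-\cos\theta_2$ on the torus, and let $\Sw_1$ consist of the non-contractible paths from the origin to itself. Then $W_1=3$ and ${\mathcal C}_1=\{(\pi,0),(0,\pi)\}$. The two coordinate circles $\gamma_1,\gamma_2$ lie in $\{E\le3\}$. Let $n_2=1$ and let $\omega_1$ be the indicator function of $(\pi,0)$. On $\p(B^1\times[0,1])$ prescribe the two slices $\gamma_1^2$, $\gamma_2^2$, and the origin on the other two sides. Then i)--iv) hold. But $\gamma_1^2\gamma_2^{-2}$ bounds a punctured Klein bottle mapped into $\gamma_1\cup\gamma_2$, so $W_2=W_1$.\hfill$\Box$
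\end{Rm}

\subsection{The gap between successive widths.}

We use the description of unoriented bordism by characteristic numbers, due to Thom and Conner--Floyd (\cite[\S17]{CF}, \cite[Chapter VI]{St}). Let $(X,A)$ be a pair of spaces\footnote{The references treat CW pairs. The general case follows by CW approximation.} and let $f:(Z,\p Z)\to(X,A)$ be a map from a manifold. Suppose that
\be\label{SW}
\big\langle f^*a\smile w(Z),[Z,\p Z]\big\rangle=0
\ee
for all $a\in H^*(X,A)$ and all monomials $w$ in the Stiefel--Whitney classes, including $w=1$. Then $f$ is null-bordant. This means that there are a bordism $P$ from $Z$ to some $V$, relative to the boundary, and an extension $h:P\to X$ of $f$ with $h(V)\subset A$.

\begin{Lm}\label{lm-bord}
Let $Y$ be an $(N+n)$-manifold and let $Z\subset\p Y$ be a compact $N$-dimensional submanifold with trivial normal bundle. Let $\Lambda\subset Y\setminus\p Z$ be open. Assume that, in $\Omega:=\Lambda\cap\p Y$, the cycle $Z\cap\Omega$ is Poincar\'e dual to the restriction of a class $u\in H^{n-1}(\Lambda)$. Then for every compact $K\subset\Lambda$ the inclusion $(Z,\p Z)\to(Y,Y\setminus K)$ is null-bordant.\hfill$\Box$
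\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-bord}.} By excision, $H^*(Y,Y\setminus K)=H^*(\Lambda,\Lambda\setminus K)$. So for $\alpha\in H^N(Y,Y\setminus K)$ the product $\alpha\smile u$ is a class of $(Y,Y\setminus K)$. Let $\beta$ be its image in $H^{N+n-1}(Y)$. The restriction of $\alpha$ to $\Omega$ has compact support, hence
\[
\langle\alpha,[Z,\p Z]\rangle=\langle\alpha\smile u,[\Omega]\rangle=\langle\beta,[\p Y]\rangle=0 ,
\]
the last equality because $\p Y$ bounds in $Y$. Now $TY|_Z$ is the sum of $TZ$ and a trivial bundle, so $w(Z)$ is the restriction of $w(Y)$. Taking $\alpha=a\smile w(Y)$ gives (\ref{SW}).\hfill$\Box$

\begin{Prop}\label{pr-gap}
Let $E$ be continuous, let $\Sw_k$ satisfy (A1) and (\ref{meet}), and let $\Sw_{k+1}$ be a successor of $\Sw_k$. Then $W_{k+1}\ge W_k+\delta_k$. The class $\Sw_{k+1}$ is admissible, and it is preserved by every continuous map $\M\to\M$ which is the identity on $\{E\le W_{k+1}-\delta_k/2\}$.\hfill$\Box$
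\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-gap}.} Let $(Y,\Phi)\in\Sw_{k+1}$. By iv), lemma~\ref{lm-bord} applies to $\{\xi\}\times Z$ with
\[
\Lambda=\Phi^{-1}({\mathcal O}_k),\qquad K=\Phi^{-1}({\mathcal D}_k),\qquad u=\Phi^*u_k .
\]
It gives a bordism $h:P\to Y$ from $\{\xi\}\times Z$ to some $V$, with $h(V)\cap K=\emptyset$. By ii) and (A1), the pair $(V,\Phi\circ h|_V)$ belongs to $\Sw_k$. It misses ${\mathcal D}_k$, so (\ref{meet}) yields
\[
\max_YE\circ\Phi\ \ge\ \max_VE\circ\Phi\circ h\ \ge\ W_k+\delta_k .
\]
Hence $W_{k+1}\ge W_k+\delta_k$. By iii), all boundary values lie in $\{E\le W_{k+1}-\delta_k/2\}$, which is (A2). The two remaining assertions hold because membership depends only on the boundary values.\hfill$\Box$

\subsection{Pushing a sweep-out off unstable points.}

In the next lemma, distances are measured through an auxiliary continuous map $\iota$ from $\M$ to a metric space $\mathcal X$. It will be the identity in this section, and essentially the associated varifold in the next one. Given $p_1,\dots,p_q\in\mathcal X$ and radii $\rho_1,\dots,\rho_q>0$, we write
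\[
U_i(\lambda):=\{x\in\M\ ;\ \dist(\iota(x),p_i)<\lambda\rho_i\},\qquad U(\lambda):=\bigcup_{i}U_i(\lambda).
\]

\begin{Lm}\label{lm-push}
Let $f:\M\to\R$ be continuous, $c>0$ and $L\ge1$. Assume that for each $i$ there is a continuous map $(v,x)\mapsto T^i_vx\in\M$, defined for $x\in U_i(4)$ and $v\in\R^{N+1}$ with $|v|\le\rho_i$, such that $T^i_0x=x$ and
\begin{itemize}
\item[a)] $\dist(\iota(T^i_vx),\iota(x))\le L|v|$;
\item[b)] $v\mapsto f(T^i_vx)$ is $C^2$ with Hessian $\le-2c\,\mathrm{Id}$, and its gradient at $v=0$ is continuous in $x$.
\end{itemize}
Set $r:=\min_i\rho_i/(qL)$ and $\kappa:=c\,r^2$. Let $(Y,\Phi)$ be an $N$-sweep-out and let $\eta>0$. Then $\Phi$ is homotopic, by a homotopy stationary outside $\Phi^{-1}(U(4))$, to a map $\Phi'$ with
\[
f\circ\Phi'\le f\circ\Phi+\eta\quad\text{on }Y,\qquad f\circ\Phi'\le f\circ\Phi+\eta-\kappa\quad\text{on }(\Phi')^{-1}(U(1)).
\]
\hfill$\Box$
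\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-push}.} We construct $\Phi_0=\Phi,\Phi_1,\dots,\Phi_q=\Phi'$ in turn. Given $\Phi_{i-1}$, consider the compact set
\[
Y_i:=\{y\in Y\ ;\ \dist(\iota(\Phi_{i-1}(y)),p_i)\le3\rho_i\}.
\]
Let $\chi:Y\to[0,1]$ be continuous, supported in $Y_i$ and equal to $1$ on $\Phi_{i-1}^{-1}(U_i(2))$. For $y\in Y_i$ let $g(y)\in\R^{N+1}$ be the gradient of $v\mapsto f(T^i_v\Phi_{i-1}(y))$ at $0$.

There is a smooth, nowhere vanishing map $\tilde g:Y\to\R^{N+1}$ with $|\tilde g-g|\le\eta/(qr)$ on $Y_i$. To obtain it, extend $g$, smooth it, and subtract a small vector outside the image. Such a vector exists because $\dim Y<N+1$. The unit vector $e:=-\tilde g/|\tilde g|$ satisfies $e\cdot g\le\eta/(qr)$ on $Y_i$. Put
\[
\Phi_i(y):=T^i_{r\chi(y)e(y)}\,\Phi_{i-1}(y)\quad\text{on }Y_i,\qquad\Phi_i:=\Phi_{i-1}\quad\text{elsewhere}.
\]
Scaling $\chi$ to $0$ gives the homotopy. By b) and Taylor's formula,
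\be\label{step}
f\circ\Phi_i\le f\circ\Phi_{i-1}+\eta/q-\kappa\chi^2 .
\ee
Summing over $i$ gives the first inequality. By a), the $q$ steps together move $\iota(\Phi(y))$ along a chain of length at most $qLr=\min_i\rho_i$. So if $\Phi'(y)\in U_i(1)$, then $\Phi_{i-1}(y)\in U_i(2)$, and (\ref{step}) holds with $\chi(y)=1$ at the $i$-th step. This gives the second inequality.\hfill$\Box$

\medskip

\noindent{\bf Proof of theorem~\ref{th-PS}.} By proposition~\ref{pr-gap} and induction, only the last assertion remains. Fix an admissible class $\Sw$ of $N$-sweep-outs of width $W$. The set $\mathcal C$ of critical points at level $W$ is compact by the Palais--Smale condition, and non-empty by proposition~\ref{pr-palais}. Suppose that all its points have index larger than $N$.

In a chart around $p\in\mathcal C$, choose a basis $e_1,\dots,e_{N+1}$ of a subspace on which $D^2E(p)$ is negative definite, and set $T_vx:=x+\sum_av_ae_a$. Since $D^2E$ is continuous, a) and b) hold for $f=E$, $\iota=\mathrm{id}$ and a small radius $\rho$. We take $\rho$ so small that $E>b$ on the ball of radius $4\rho$ around $p$. By compactness, finitely many of these centers and radii give ${\mathcal C}\subset U(1)$.

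Take $(Y_j,\Phi_j)\in\Sw$ with $\max E\circ\Phi_j\le W+1/j$, and apply lemma~\ref{lm-push} with $\eta=1/j$. The boundary does not move, so $(Y_j,\Phi_j')\in\Sw$. Proposition~\ref{pr-palais} with $s=2/j$ and the Palais--Smale condition give points $z_j\in\Phi_j'(Y_j)$ which converge to a point of $\mathcal C$ along a subsequence. Thus $E(z_j)\to W$ and eventually $z_j\in U(1)$. But the latter forces $E(z_j)\le W+2/j-\kappa$, a contradiction.\footnote{This part of the proof only uses that $\Sw$ is stable under homotopies which are stationary where $E\circ\Phi\le b$, for some $b<W$. Likewise proposition~\ref{pr-gap} does not use (A2) for $\Sw_k$. So this stability may replace (A2) at the first level.}\hfill$\Box$

\section{The Index of the Limit in the Viscosity Method.}

\subsection{The relaxed area.}

Let $M^m\subset\R^Q$ be a closed submanifold with $m\ge3$, and fix $g_0\ge0$. From now on $\M$ is the space of $W^{2,4}$ immersions into $M^m$ of the closed oriented surfaces of genus at most $g_0$, or any union of components of this space. An immersion $x$ has a second fundamental form $\II_x$ in $M^m$ and an associated varifold $\vv_x$. For $t>0$ we set\footnote{The viscosity parameter of \cite{R1,R2} is $\sigma=\sqrt t$.}
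\[
F(x):=\int\big(1+|\II_x|^2\big)^2\,dvol_x,\qquad A_t(x):=\Area(x)+t\,F(x).
\]
We quote three facts.
\begin{itemize}
\item[(F1)] (\cite[Section II]{R2}, after \cite{KLL}.) $\M$ has a complete Finsler structure invariant under reparametrization, and $A_t$ is $C^1$. If $A_t(x_j)$ is bounded and $\|DA_t(x_j)\|\to0$, then a subsequence converges in $\M$, after reparametrization, to a critical point of $A_t$.
\item[(F2)] (\cite[Theorem I.1]{R2}.) Let $t_j\to0$, and let $x_j$ be critical points of $A_{t_j}$ of bounded area with
\[
t_j\log(1/t_j)\,F(x_j)\to0 .
\]
Then a subsequence of $\vv_{x_j}$ converges to a parametrized integer stationary varifold $(S,\Psi,\theta)$. Here $S$ is a closed Riemann surface of genus at most $g_0$, the map $\Psi:S\to M^m$ is weakly conformal, and $\theta$ is a positive integer multiplicity.
\item[(F3)] (\cite{PR1}.) On each component of $S$ where $\Psi$ is not constant, $\Psi$ is a smooth, possibly branched, minimal immersion and $\theta$ is constant. We discard the other components.
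\end{itemize}

Let $\|\vv-\vv'\|$ be the supremum of $\vv(\psi)-\vv'(\psi)$ over the $1$-Lipschitz functions $\psi$ with $|\psi|\le1$ on the Grassmann bundle of $2$-planes of $M^m$. This distance bounds the difference of the masses, and it metrizes the convergence of varifolds of bounded mass.

Given smooth vector fields $X_1,\dots,X_p$ on $M^m$ and $v\in\R^p$, let $\varphi_v$ be the time one flow of $\sum_av_aX_a$. Let $J_v$ be its $2$-dimensional Jacobian, a smooth function on the Grassmann bundle. The mass of $(\varphi_v)_*\vv$ is $\vv(J_v)$. In the manner of \cite{MN}, we define $\Ind(\vv)$ as the supremum of the integers $p$ for which some choice of fields makes the Hessian of $v\mapsto\vv(J_v)$ at $0$ negative definite.

\subsection{Realization of the width with an index bound.}

\begin{Th}\label{th-visc}
Let $\Sw$ be a class of $N$-sweep-outs in $\M$, admissible for $E=\Area$, of width $W>0$. Then there is a parametrized integer stationary varifold $\vv$ of mass $W$ and genus at most $g_0$ with $\Ind(\vv)\le N$.\hfill$\Box$
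\end{Th}

\noindent{\bf Proof of theorem~\ref{th-visc}.} Let $\mathcal K$ be the set of varifolds of mass $W$ which arise as limits in (F2). It is closed by a diagonal argument, hence compact. Suppose that $\Ind(\vv)>N$ for all $\vv\in\mathcal K$.

\medskip

\noindent{\bf Step 1.} {\it Lemma~\ref{lm-push} applies to $A_t$ with constants independent of $t$.}

Let $\mathcal X$ be the product of the space of varifolds with $\R$, with the sum of the two distances, and let
\[
\iota_t(x):=(\vv_x,\,tF(x)).
\]
Fix $\vv\in\mathcal K$, choose $N+1$ vector fields as in the definition of $\Ind(\vv)$, and set $T_vx:=\varphi_v\circ x$. For tangent vectors $e,e'$ of the surface $x$ we have
\[
\II_{\varphi_v\circ x}(d\varphi_v\,e,d\varphi_v\,e')=\big[\nabla d\varphi_v(e,e')+d\varphi_v\,\II_x(e,e')\big]^\perp ,
\]
where $\perp$ is the projection normal to the new tangent plane. So $F(T_vx)$ is the integral against $dvol_x$ of a polynomial of degree at most $4$ in $\II_x$, whose coefficients are smooth functions of $v$ and of the tangent plane. For $|v|\le1$, the first two derivatives of $v\mapsto F(T_vx)$ are therefore bounded by $CF(x)$. Also $\Area(T_vx)=\vv_x(J_v)$ and $\|\vv_{T_vx}-\vv_x\|\le C|v|\Area(x)$.

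Assume $\Delta:=\dist(\iota_t(x),(\vv,0))\le1$ and $|v|\le1$. Then $\Area(x)\le W+1$ and $tF(x)\le\Delta$, so
\be\label{hess}
\dist(\iota_t(T_vx),\iota_t(x))\le C|v|,\qquad\Big|D^2_vA_t(T_vx)-\vv\big(D_v^2J_v|_{v=0}\big)\Big|\le C\,(|v|+\Delta),
\ee
where $C$ depends neither on $t$ nor on $x$. The matrix $\vv(D_v^2J_v|_{v=0})$ is negative definite. Hence a) and b) hold for $f=A_t$, $\iota=\iota_t$ and the center $(\vv,0)$, with $\rho,c,L$ independent of $t$. We also require $4\rho<W-b$, with $b$ as in (A2).

Cover ${\mathcal K}\times\{0\}$ by finitely many of these open balls $B_{\rho_i}(p_i)$, and write $U^t(\lambda)$ for the sets $U(\lambda)$ defined by $\iota_t$. The number $\kappa$ of lemma~\ref{lm-push} does not depend on $t$. Since $\Area>b$ on $U^t(4)$, the deformation never moves the boundary of a member of $\Sw$. (If $\mathcal K$ is empty, take $U^t(\lambda)=\emptyset$, $\kappa=1$ and no deformation.)

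\medskip

\noindent{\bf Step 2.} {\it Choice of the parameter}, following Struwe \cite{Str}.

Fix $b'\in(b,W)$. Let $\Sw^t$ consist of the members of $\Sw$ with $A_t\circ\Phi\le b'$ on $\p Y$, and let $w(t)\ge W$ be the width of $\Sw^t$ for $A_t$. The classes $\Sw^t$ shrink as $t$ grows, so $w$ is nondecreasing. Each member of $\Sw$ lies in $\Sw^t$ for small $t$, because $F\circ\Phi$ is bounded. Hence $w(t)\to W$ as $t\to0$. Near $0$ the function $w'$ is integrable and $1/(t\log(1/t))$ is not. So there are points of differentiability $t_j\to0$ with
\be\label{struwe}
t_j\log(1/t_j)\,w'(t_j)\to0 .
\ee

\medskip

\noindent{\bf Step 3.} {\it For $t=t_j$ there is a critical point $x_j$ of $A_t$ with}
\be\label{crit}
A_t(x_j)=w(t),\qquad F(x_j)\le2w'(t)+2,\qquad x_j\notin U^t(1).
\ee
Let $\tau>t$ be close to $t$ and put $s:=w(\tau)-w(t)+\tau-t$. Then $s>0$, and $s\to0$ as $\tau\downarrow t$. Take a member of $\Sw^\tau$ on which $A_\tau\le w(\tau)+(\tau-t)/2$, and apply lemma~\ref{lm-push} with $f=A_\tau$ and $\eta=(\tau-t)/2$. We obtain $(Y,\Phi')\in\Sw^\tau\subset\Sw^t$ with
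\[
A_\tau\le w(t)+s\quad\text{on }\Phi'(Y),\qquad A_\tau\le w(t)+s-\kappa\quad\text{on }\Phi'(Y)\cap U^\tau(1).
\]
Since $A_t\le A_\tau$, proposition~\ref{pr-palais} applies to $A_t$ and $\Sw^t$. It gives $z_\tau\in\Phi'(Y)$ and $\tilde z_\tau\in\M$ with
\[
A_t(z_\tau)\ge w(t)-s,\quad|A_t(\tilde z_\tau)-w(t)|\le s,\quad d(z_\tau,\tilde z_\tau)\le2\sqrt s,\quad\|DA_t(\tilde z_\tau)\|\le2\sqrt s .
\]
Comparing the bounds on $A_t(z_\tau)$ and $A_\tau(z_\tau)$, we find
\[
(\tau-t)F(z_\tau)\le2s,\qquad\text{and}\qquad z_\tau\notin U^\tau(1)\quad\text{as soon as }2s<\kappa .
\]
By (F1), along a sequence $\tau\downarrow t$ and after reparametrization, $\tilde z_\tau$ converges to a critical point $x_j$ of $A_t$. Reparametrizations are isometries, so $z_\tau$ reparametrized in the same way also converges to $x_j$. Since $s/(\tau-t)\to w'(t)+1$ and $\iota_\tau(z_\tau)\to\iota_t(x_j)$, we get (\ref{crit}).

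\medskip

\noindent{\bf End of the proof of theorem~\ref{th-visc}.} By (\ref{struwe}) and (\ref{crit}), we have $t_j\log(1/t_j)F(x_j)\to0$ and $\Area(x_j)\to W$. By (F2), a subsequence of $\iota_{t_j}(x_j)$ converges to a point of ${\mathcal K}\times\{0\}$. This point lies in one of the open balls $B_{\rho_i}(p_i)$, which contradicts $x_j\notin U^{t_j}(1)$.\hfill$\Box$

\section{Hierarchies of Minimal Surfaces.}

We now take $E=\Area$ in definition~\ref{df-succ}, with the data chosen as in \cite{R1}. Let ${\mathcal C}_k$ be the set of integration currents of minimal surfaces of area $W_k$, assumed to be a compact manifold. Let $d_{\mathbf F}$ be the sum of the distance between oriented varifolds and the flat distance. The function $d_{\mathbf F}(\cdot,{\mathcal C}_k)$ is continuous on $\M$. We set
\[
{\mathcal O}_k:=\{d_{\mathbf F}(\cdot,{\mathcal C}_k)<\ep_k\},\qquad{\mathcal D}_k:=\{d_{\mathbf F}(\cdot,{\mathcal C}_k)\le\ep_k/2\},\qquad u_k:=\pi_k^*\omega_k ,
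\]
where $\pi_k:{\mathcal O}_k\to{\mathcal C}_k$ is a continuous projection and $0\ne\omega_k\in H^{n_{k+1}-1}({\mathcal C}_k)$. The hypothesis of \cite[Theorem IV.1]{R1} is the following.
\begin{itemize}
\item[$(\mathrm P_k)$] For every $\ep>0$ there is $\delta>0$ such that each member of $\Sw_k$ of maximal area less than $W_k+\delta$ passes within $d_{\mathbf F}$-distance $\ep$ of ${\mathcal C}_k$.
\end{itemize}
Applied with $\ep=\ep_k/2$, it provides a number $\delta_k$ satisfying (\ref{meet}). We denote by $\II_{M^m}$ the second fundamental form of $M^m$ in $\R^Q$.

\begin{Th}\label{th-area}
Let $\Sw_1,\dots,\Sw_{k+1}$ be a minmax hierarchy for the area. Assume that $\Sw_1$ satisfies (A1) and that $(\mathrm P_l)$ holds for $l\le k$. Then
\[
W_k<W_k+\delta_k\le W_{k+1}.
\]
The class $\Sw_{k+1}$ is admissible, and it is preserved by every homeomorphism of $\M$ which is the identity on $\{\Area\le W_{k+1}-\delta_k/2\}$. There is a parametrized integer stationary varifold $\vv=(S,\Psi,\theta)$ of mass $W_{k+1}$ with
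\[
\mathrm{genus}(S)\le g_0\qquad\text{and}\qquad\Ind(\vv)\le N_{k+1}.
\]
If moreover
\be\label{small}
W_{k+1}<\frac{8\pi}{\|\II_{M^m}\|_\infty^2},
\ee
then $\theta\equiv1$ and $\Psi$ is a smooth conformal minimal embedding of Morse index at most $N_{k+1}$.\hfill$\Box$
\end{Th}

\noindent{\bf Proof of theorem~\ref{th-area}.} Every successor satisfies (A1), so proposition~\ref{pr-gap} applies to $\Sw_k$. It gives the inequality, the admissibility and the invariance. Theorem~\ref{th-visc} then gives $\vv$.

Assume (\ref{small}). By (F3), $\Psi$ is a branched minimal immersion into $M^m$. Its mean curvature vector $H$ in $\R^Q$ is half the trace of $\II_{M^m}$ on the tangent plane, so $|H|\le\|\II_{M^m}\|_\infty$. By the Li--Yau inequality (\cite{LY}; see \cite[Appendix A]{KS} for varifolds), the density of $\vv$ at any point $p$ satisfies
\[
\sum_{\zeta\in\Psi^{-1}(p)}\theta(\zeta)\,\mu(\zeta)\ \le\ \frac1{4\pi}\int|H|^2\,d\|\vv\|\ \le\ \frac{\|\II_{M^m}\|_\infty^2}{4\pi}\,W_{k+1}\ <\ 2 .
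\]
Here $\mu(\zeta)\ge1$ is the local degree of $\Psi$ at $\zeta$. Hence $\theta\equiv1$, there are no branch points, and $\Psi$ is injective.

Finally, every smooth normal field along the embedded surface $\Psi(S)$ extends to a vector field on $M^m$. For such extensions, the Hessian of $v\mapsto\vv(J_v)$ at $0$ is the usual second variation of the area. So the Morse index of $\Psi$ is at most $\Ind(\vv)\le N_{k+1}$.\hfill$\Box$

\begin{Rm}\label{rm-area}
Beyond remark~\ref{rm-conv}, the statement differs from \cite[Theorem IV.1]{R1} as follows.
\begin{itemize}
\item[a)] The square in (\ref{small}) is missing in \cite{R1}. It is required by scaling, and it is what the Li--Yau inequality invoked there gives. For the unit sphere the two conditions agree.
\item[b)] The first class in \cite{R1} consists of the families sweeping out the fundamental class of $M^m$. Since the parameter manifolds may be non-orientable, we read this condition modulo $2$. It is then invariant under bordism, because the chains swept out by $Z$ and $V$ differ by a boundary.
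\item[c)] In place of ii) and iii), \cite[Section IV]{R1} asks that the slices $\Phi(\xi,\cdot)$ be $d_{\mathbf F}$-close to almost optimal members of $\Sw_k$. The proof there refers back to the Palais--Smale case. It uses that the slices belong to $\Sw_k$ and that their areas stay uniformly below $W_{k+1}$. We take these two properties as the definition. Condition iii) enters our proof only through the second one, and the closeness may be added as a further condition on $\Phi|_{\p Y}$.
\item[d)] The sweep-outs of \cite{R1} take values in the base of a principal bundle, the quotient of the $W^{3,2}$ immersions by the marked diffeomorphisms isotopic to the identity. This group is contractible \cite{EE}, so such sweep-outs lift to $\M$, and all the conditions above are invariant under reparametrization. By approximation with fixed boundary values, the widths are the same in $W^{3,2}$ and in $W^{2,4}$. Our proof makes no use of the quotient.\hfill$\Box$
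\end{itemize}
\end{Rm}

\appendix
\section{Appendix}

For completeness we prove the quantitative form of Palais' minmax principle \cite{Pa,Gh} that was used above.

\begin{Prop}\label{pr-palais}
Let $f$ be $C^1$ on a complete Finsler manifold. Let $\Sw$ be a class of sweep-outs which is stable under homotopies fixing the boundary and has finite width $w$ for $f$. Assume that $f\le b<w$ on the boundary of every member. Let $0<s<w-b$, and let $(Y,\Phi)\in\Sw$ satisfy $\max f\circ\Phi\le w+s$. Then there are $z\in\Phi(Y)$ and $\tilde z$ with
\[
f(z)\ge w-s,\qquad|f(\tilde z)-w|\le s,\qquad d(z,\tilde z)\le2\sqrt s,\qquad\|Df(\tilde z)\|\le2\sqrt s .
\]
\hfill$\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-palais}.} Let $G$ be the closed set of points with $|f-w|\le s$ at distance at most $2\sqrt s$ from the compact set $G_0:=\Phi(Y)\cap\{f\ge w-s\}$. If the conclusion fails, then $\|Df\|>2\sqrt s$ on $G$.

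On $\{Df\ne0\}$ take a locally Lipschitz pseudo-gradient $X$ with $\|X\|\le1$ and $Df\cdot X\ge\|Df\|/2$. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $0$ below $w-s$ and to $1$ above $w-s/2$. Follow the flow of $-\chi(f)X$ for time $2\sqrt s$. The points of $\Phi(Y)\setminus G_0$, which include the boundary values, do not move. A trajectory starting in $G_0$ stays in $G$, so by completeness it exists for the whole time. Along it $f$ decreases at rate at least $\sqrt s$ as long as $f\ge w-s/2$. We end with a member of $\Sw$ on which $f\le w-s/2$, contrary to the definition of $w$.\hfill$\Box$

\end{document}
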